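# A one-page proof of the Alladi–Berkovich weighted Rogers–Ramanujan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alladi and Berkovich showed that partitions into parts differing by at least 2, suitably weighted, are generated by $\prod_{m\ge1}(1+aq^{2m-1})(1+bq^{2m-1})(1+cq^{2m})$. They deduced this from the Alladi–Andrews–Gordon refinement of Göllnitz's "big" partition theorem. We give a direct proof that uses only geometric series, one index shift and one quadratic identity. The refined Göllnitz theorem is not assumed, and follows as a by-product.

## 1. The theorem and its known proofs

Let $\mathcal R$ be the set of partitions whose parts differ by at least 2, including the empty partition. Write $|\lambda|$ for the sum of the parts of $\lambda$. A *chain* of $\lambda\in\mathcal R$ is a maximal block of parts with consecutive differences exactly 2.

Let $a,b,c$ be indeterminates, and put
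$$u_\ell=a^\ell+(1+c)\sum_{k=1}^{\ell-1}a^kb^{\ell-k}+b^\ell\qquad(\ell\ge1).$$
A chain with $\ell$ parts has weight
$$\begin{cases}
c^{\ell-1}(c+ab)&\text{if its least part is even,}\\
u_\ell&\text{if its least part is }1,\\
(1+c)\,u_\ell&\text{if its least part is odd and greater than }1.
\end{cases}$$
Let $\omega(\lambda)$ be the product of the weights of the chains of $\lambda$.

**Theorem** (Alladi–Berkovich [4, Theorem 1]).
$$\sum_{\lambda\in\mathcal R}\omega(\lambda)\,q^{|\lambda|}=\prod_{m\ge1}(1+aq^{2m-1})(1+bq^{2m-1})(1+cq^{2m}).$$

The coefficient of $q^n$ on the right is $\sum a^{\nu(\pi_1)}b^{\nu(\pi_2)}c^{\nu(\pi_3)}$, where $\nu$ counts parts. The sum is over triples of partitions of total size $n$ in which $\pi_1,\pi_2$ have distinct odd parts and $\pi_3$ has distinct even parts. So this is the full statement of [4], with all three parameters free.

In the arXiv text of [4], the third line of (1.1) contains $b^\ell$ twice. This is a misprint, as the coefficient of $q^3$ shows. The weight above is the one derived there, by adding (6.5) and (6.9).

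As shown in [4], the theorem contains Jacobi's triple product identity and Sylvester's refinement of Euler's theorem. The second half of [4], on successive ranks, is independent of it and is not treated here.

### Previous proofs

The proof in [4] rests on three stages.

1. A case analysis identifies $\omega(\lambda)$ with a sum over admissible colourings of $\lambda$ in six colours [4, §6]. This reduces the theorem to the Alladi–Andrews–Gordon refinement [3] of Göllnitz's theorem [8].
2. The generating function of the six-coloured partitions is expressed as a sixfold $q$-series [3].
3. That series is summed. The result is the "key identity" of [3].

The original proof of stage 3 used Watson's ${}_8\phi_7$ transformation and Bailey's ${}_6\psi_6$ sum. Alladi and Andrews [1] reduced the input to Jackson's ${}_6\phi_5$ sum. Riese [11] found a short recursive proof by computer algebra. Polynomial generalizations were proved in [5] and [7]. Alternatively, stages 2 and 3 can be replaced by the bijections of Zhao [12] or Konan [10].

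The simplest routes to the theorem that I know of are therefore stages 1 and 2 followed by [1] or [11], and stage 1 followed by one of these bijections.

### What is new

The statements in this paper are known. The contribution is the proof in §2, which replaces all three stages. It needs no colourings, multiple $q$-series, computer calculation or iterative bijection. It quotes no summation formula, not even the $q$-binomial theorem or Euler's expansions.

After a staircase is removed, the chain weights sum directly to a product that is symmetric in $aq$, $bq$ and $cq^2$. We never expand this product. The quadratic identity that sums the odd chains also gives a first-order recurrence in $c$, and symmetry gives the recurrences in $a$ and $b$.

The general devices are classical. Removing a staircase is the "Euler subtraction" used in [2, 3]. The functional $L$ below amounts to taking a constant term against a theta series. As I recall, a constant-term form of the key identities is used in [2], and I claim no priority for that representation. Evaluating a symmetric expression by shifting one parameter is an idea I take from the evaluations of the Askey–Wilson integral by Askey [6] and by Kalnins and Miller [9].

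## 2. The proof

We work with formal power series in $z$ over $\Lambda=\mathbb Z[a,b,c][[q]]$. All limits are $q$-adic. Put $p=q^2$ and
$$(x)_\infty=\prod_{j\ge0}(1-xp^j),\qquad (x,y,w)_\infty=(x)_\infty(y)_\infty(w)_\infty .$$
Define a $\Lambda$-linear map $L:\Lambda[[z]]\to\Lambda$ by
$$L\Big[\sum_{n\ge0}f_nz^n\Big]=\sum_{n\ge0}f_n\,q^{n(n-1)}.$$
Since $(n+1)n=n(n-1)+2n$, we have
$$L[zf(z)]=L[f(pz)].\tag{1}$$
We shall use the following polynomial identity twice:
$$(1+ACz)(1+BCz)+C(1-Az)(1-Bz)=(1+C)(1+ABCz^2).\tag{2}$$
For $A,B,C\in q\Lambda$, put
$$W_{A,B,C}(z)=\frac{(-ABz,\,-ACz,\,-BCz)_\infty}{(Az,\,Bz,\,Cz)_\infty},\qquad
F(A,B,C)=L\big[(1+ABCz^2/p)\,W_{A,B,C}(z)\big].$$
The division by $p$ is legitimate because $AB\in p\Lambda$. Clearly $F$ is symmetric in $A,B,C$.

**Lemma 1.** $\displaystyle\sum_{\lambda\in\mathcal R}\omega(\lambda)q^{|\lambda|}=F(aq,bq,cq^2)$.

*Proof.* Given $\lambda=(\lambda_1<\dots<\lambda_n)\in\mathcal R$, put $\mu_i=\lambda_i-2(i-1)$. This is a bijection from $\mathcal R$ to the set of all partitions, and $|\lambda|=|\mu|+n(n-1)$. The chains of $\lambda$ become the maximal runs of equal parts of $\mu$, with the same lengths and parities. A chain has least part 1 exactly when it becomes a run of 1's.

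The multiplicities of the parts of $\mu$ can be chosen independently. The required sum is therefore
$$L\Big[U(qz)\prod_{m\ge1}E(q^{2m}z)\,O(q^{2m+1}z)\Big],\tag{3}$$
where
$$\begin{aligned}
E(t)&=1+\sum_{\ell\ge1}c^{\ell-1}(c+ab)\,t^\ell=\frac{1+abt}{1-ct},\\
U(t)&=1+\sum_{\ell\ge1}u_\ell t^\ell=\sum_{i,j\ge0}(at)^i(bt)^j+c\sum_{i,j\ge1}(at)^i(bt)^j=\frac{1+abct^2}{(1-at)(1-bt)},\\
O(t)&=1+(1+c)\sum_{\ell\ge1}u_\ell t^\ell=(1+c)U(t)-c=\frac{(1+act)(1+bct)}{(1-at)(1-bt)}.
\end{aligned}$$
The last equality is (2). Thus the expression in brackets in (3) is
$$(1+abcq^2z^2)\,\frac{(-abq^2z,\,-acq^3z,\,-bcq^3z)_\infty}{(aqz,\,bqz,\,cq^2z)_\infty}.$$
This equals $(1+ABCz^2/p)\,W_{A,B,C}(z)$ for $(A,B,C)=(aq,bq,cq^2)$. ∎

**Lemma 2.** $F(A,B,C)=(-A,-B,-C)_\infty$ for all $A,B,C\in q\Lambda$.

*Proof.* Write $W=W_{A,B,C}$ and $V=W_{A,B,Cp}$. From $(x)_\infty=(1-x)(xp)_\infty$ we get
$$\begin{aligned}
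(1-Cz)\,W(z)&=\frac{(-ABz,\,-ACz,\,-BCz)_\infty}{(Az,\,Bz,\,Cpz)_\infty}=(1+ACz)(1+BCz)\,V(z),\\
(1+ABz)\,W(pz)&=\frac{(-ABz,\,-ACpz,\,-BCpz)_\infty}{(Apz,\,Bpz,\,Cpz)_\infty}=(1-Az)(1-Bz)\,V(z).
\end{aligned}\tag{4}$$
Now split $1+ABCz^2/p=(1-Cz)+Cz(1+ABz/p)$. Then
$$\begin{aligned}
F(A,B,C)&=L\big[(1-Cz)W(z)+C(1+ABz)W(pz)\big]&&\text{by (1)}\\
&=L\big[\{(1+ACz)(1+BCz)+C(1-Az)(1-Bz)\}\,V(z)\big]&&\text{by (4)}\\
&=(1+C)\,L\big[(1+ABCz^2)\,V(z)\big]&&\text{by (2)}\\
&=(1+C)\,F(A,B,Cp).
\end{aligned}$$
By symmetry, the same recurrence holds in $A$ and in $B$. Applying each recurrence $N$ times gives
$$F(A,B,C)=F(Ap^N,Bp^N,Cp^N)\prod_{j=0}^{N-1}(1+Ap^j)(1+Bp^j)(1+Cp^j).$$
In the definition of $F(Ap^N,Bp^N,Cp^N)$, the argument of $L$ is congruent to 1 modulo $p^N$. Hence $F(Ap^N,Bp^N,Cp^N)\equiv L[1]=1\pmod{p^N}$. Let $N\to\infty$. ∎

The two lemmas give
$$\sum_{\lambda\in\mathcal R}\omega(\lambda)q^{|\lambda|}=(-aq,\,-bq,\,-cq^2)_\infty ,$$
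which is the Theorem. ∎

## 3. A by-product: Göllnitz's theorem

This section is not needed for the Theorem. It shows that Lemma 2 also proves the result that [4] takes as its input.

Consider six colours, ordered by
$$ab<ac<a<bc<b<c.$$
Call $a,b,c$ *primary* and the other three *secondary*. A *Type-1 partition* is a sequence $\lambda_1<\dots<\lambda_n$ of positive integers, each given a colour, such that:

- a part equal to 1 has a primary colour;
- if $\lambda_{i+1}=\lambda_i+1$, then either $\lambda_{i+1}$ has a greater colour than $\lambda_i$, or both have the same primary colour.

Let $\operatorname{wt}(\lambda)$ be the product of the colours of the parts, read as monomials.

**Corollary** (Alladi–Andrews–Gordon [3]).
$$\sum_{\lambda\text{ of Type 1}}\operatorname{wt}(\lambda)\,p^{|\lambda|}=\prod_{m\ge1}(1+ap^m)(1+bp^m)(1+cp^m).$$

*Proof.* Put $\mu_i=\lambda_i-(i-1)$ and keep the colours, so that $p^{|\lambda|}=p^{|\mu|}q^{n(n-1)}$. Order coloured integers first by size and then by colour. Then $\mu$ ranges over all weakly increasing sequences of coloured positive integers in which no term of secondary colour is repeated and the first term is not a 1 of secondary colour.

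Let $z$ mark the number of parts. With $t=p^mz$, the parts of $\mu$ of size $m\ge2$ contribute the factor
$$\frac{(1+abt)(1+act)(1+bct)}{(1-at)(1-bt)(1-ct)}.$$
Among the parts of size 1, the colours $ab$ and $ac$ cannot occur, and $bc$ can occur only if $a$ does. With $t=pz$, these parts contribute
$$\Big(1+\frac{at\,(1+bct)}{1-at}\Big)\frac1{(1-bt)(1-ct)}=\frac{1+abct^2}{(1-at)(1-bt)(1-ct)}.$$
The product of all these factors is $(1+abcp^2z^2)\,W_{ap,bp,cp}(z)$. Applying $L$ shows that the required sum is $F(ap,bp,cp)$, and Lemma 2 evaluates it. ∎

As in [3], replace a part $m$ in the six colours, taken in increasing order, by $6m-6,\,6m-5,\dots,6m-1$ respectively. This gives Göllnitz's theorem [8]: the partitions of $n$ into distinct parts $\equiv2,4,5\pmod 6$ are equinumerous with the partitions of $n$ that have no part 1 or 3 and whose parts differ by at least 6, with equality only between parts $\equiv2,4,5\pmod6$.
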